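\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathcal W}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\one}{\mathbf 1}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\cor}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}
\title{Frobenius manifolds, simply-laced root systems,\\ and multi-point correlation functions}
\author{Claude}
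\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bertola, Dubrovin and Yang expressed the multi-point correlation functions of Drinfeld--Sokolov hierarchies through Lie algebra valued resolvents. We determine all semisimple Frobenius manifolds whose Dubrovin--Zhang hierarchy admits such a formula. It exists if and only if the reflection vectors form a root system of type ADE and the spectrum lies in $[-\frac12,\frac12]$. Otherwise it fails already for two-point functions, for every finite-dimensional Lie algebra. In particular, the formula and the topological ODE extend from the Coxeter element to every quasi-Coxeter element of a simply-laced Weyl group.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Frobenius manifolds and reflection vectors}

Fix a point of an $n$-dimensional semisimple Frobenius manifold \cite{Du1} at which the canonical coordinates $u_1,\dots,u_n$ are distinct. Let $H$ be the tangent space, $(\cdot,\cdot)$ the flat metric, and $e_1,\dots,e_n$ the orthonormal basis of normalized idempotents. Write the unit as $\one=\sum\varkappa_i^{-1}e_i$ and put $U=\mathrm{diag}(u_1,\dots,u_n)$. The grading operator $\mu$ is skew-symmetric, and $\mu\one=-\frac d2\one$, where $d$ is the charge. The eigenvalues $\mu_a$ of $\mu$ form the \emph{spectrum}.

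Let $\Sigma$ be the universal cover of $\C\setminus\{u_1,\dots,u_n\}$. We use the same letter for a point of $\Sigma$ and its projection. The \emph{periods} are the $H$-valued solutions on $\Sigma$ of
\begin{equation}\label{per}
(\la-U)\,I'(\la)=-\bigl(\mu+\tfrac12\bigr)I(\la).
\end{equation}
Denote the space of solutions by $\h$, and the solution labelled by $\gamma\in\h$ by $I_\gamma$. Put
\[
J_\gamma=(\la-U)I_\gamma,\qquad (\alpha|\beta)=(I_\alpha(\la),J_\beta(\la)).
\]
The form $(\cdot|\cdot)$ is symmetric, nondegenerate and independent of $\la$.

For each $i$ choose a component $D_i\subset\Sigma$ over a small punctured disc around $u_i$, so that the corresponding loops generate the fundamental group. The residue of \eqref{per} at $u_i$ has rank one and trace $-\frac12$. Hence there is $\alpha_i\in\h$ with
\[
I_{\alpha_i}=\sqrt2\,w^{-1}\bigl(e_i+O(w^2)\bigr)\quad\text{on }D_i,\qquad w=\sqrt{\la-u_i}.
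\]
We have $(\alpha_i|\alpha_i)=2$, and the periods orthogonal to $\alpha_i$ are holomorphic at $u_i$. So the monodromy group $W$ is generated by the reflections in the $\alpha_i$. The elements of
\[
\triangle=W\{\alpha_1,\dots,\alpha_n\}
\]
are the \emph{reflection vectors}. Let $\ft$ be their span. If no $\mu_a$ lies in $\frac12+\Z$, then $\ft=\h$.

\subsection{From periods to correlation functions}

Let $\F(t)$, $t\in H[\psi]$, be the all-genus ancestor free energy of the homogeneous cohomological field theory at our point \cite{G1,Te}, with genus parameter $\epsilon$. For $N\ge2$ and $\xi_j\in H[[\psi]]$ put
\[
\cor{\xi_1,\dots,\xi_N}=\epsilon^N\p_{\xi_1}\cdots\p_{\xi_N}\F\in\C[[t,\epsilon]],\qquad \p_x:=\p_\one .
\]
The series $r_i^{(s)}=(\epsilon\p_x)^s\cor{e_i,\one}$ are independent, and all correlators belong to the ring
\[
\A=\C[[\,r_i^{(s)}:1\le i\le n,\ s\ge0\,]];
\]
see \cite{BPS} and Lemma~\ref{univ}. These universal expressions form the tau-structure of the Dubrovin--Zhang (DZ) hierarchy \cite{DZ}, expanded at our point. An identity in $\A$ therefore holds for the tau-function of an arbitrary solution near this point.

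For $\alpha,\beta,\gamma\in\h$ define
\begin{gather}
s_\gamma(\la)=\sum_{k\ge0}(-1)^{k+1}I_\gamma^{(k)}(\la)\,\psi^k,\qquad
\omega_{\alpha\beta}(\la,z)=\frac{(I_\alpha(\la),J_\beta(z))}{\la-z},\notag\\
P_{\alpha\beta}(\la,z)=\p_z\omega_{\alpha\beta}(\la,z)
=\frac{\bigl(I_\alpha(\la),(\frac{\la+z}2-U-(\la-z)\mu)I_\beta(z)\bigr)}{(\la-z)^2}=P_{\beta\alpha}(z,\la).\label{P}
\end{gather}
Here $I^{(k)}$ is the $k$-th derivative.

\begin{definition}
For $N\ge2$ and $\gamma_1,\dots,\gamma_N\in\ft$, the $N$-point function is
\[
F_{\gamma_1,\dots,\gamma_N}(\la_1,\dots,\la_N)=\cor{s'_{\gamma_1}(\la_1),\dots,s'_{\gamma_N}(\la_N)}+\delta_{N2}\,P_{\gamma_1\gamma_2}(\la_1,\la_2).
\]
We say that the two-point function has \emph{finite rank} if, for some $m$, all determinants
\begin{equation}\label{rank}
\det\Bigl((\la_p-\la'_q)^2F_{\gamma_p,\gamma'_q}(\la_p,\la'_q)\Bigr)_{p,q=1}^m
\end{equation}
vanish identically.
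\end{definition}

These are the generating series of \cite{BDY}, written in the language of \cite{Mi}. Suppose that $|\mu_a|<\frac12$ for all $a$. Put $\nu_a=\mu_a+\frac12$, and take periods $I_{\gamma_a}\sim\la^{-\nu_a}\phi_a$ with $\mu\phi_a=\mu_a\phi_a$. By the relation between ancestors and descendants \cite{G1}, the expansion of the $N$-point function at infinity is
\[
\epsilon^N\sum_{k_1,\dots,k_N\ge0}\ \prod_{j=1}^N\frac{(\nu_{a_j})_{k_j+1}}{\la_j^{\nu_{a_j}+k_j+1}}\,
\frac{\p^N\log\tau}{\p t^{a_1}_{k_1}\cdots\p t^{a_N}_{k_N}}
+\delta_{N2}\,(\phi_{a_1},\phi_{a_2})\,\frac{\nu_{a_1}\la_1+\nu_{a_2}\la_2}{\la_1^{\nu_{a_1}}\la_2^{\nu_{a_2}}(\la_1-\la_2)^2},
\]
where $t^a_k$ are the descendant times. For a Weyl group, $\nu_a=m_a/h$, where $m_a$ are the exponents and $h$ is the Coxeter number.

\subsection{Main results}

For a semisimple Lie algebra $\g$ with simple ideals $\mathfrak s$ define
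\begin{gather}
B(x_1,\dots,x_N)=\sum_{\mathfrak s}\frac1{2h^\vee_{\mathfrak s}}\,\mathrm{tr}_{\mathfrak s}(\ad_{x_1}\cdots\ad_{x_N}),\notag\\
\W_N(x_1,\dots,x_N)=-\frac1N\sum_{s\in S_N}\frac{B(x_{s_1},\dots,x_{s_N})}{\prod_{j=1}^N(\la_{s_j}-\la_{s_{j+1}})},\qquad s_{N+1}=s_1.\label{W}
\end{gather}
Here $h^\vee_{\mathfrak s}$ is the dual Coxeter number, and $x_j$ is attached to the point $\la_j$.

The main theorem of Bertola, Dubrovin and Yang \cite[Theorem 1.3.1]{BDY} states that the $N$-point functions of the Drinfeld--Sokolov (DS) hierarchy of a simple Lie algebra are given by $\W_N$, evaluated on the resolvents. Dubrovin, Valeri and Yang \cite{DVY} extended it to all affine Kac--Moody algebras and all vertices. Analogous formulae are known for the Toda hierarchy and for $\mathbb P^1$ \cite{DY,DYZ}. All these results start from a known Lax operator. The DS hierarchies of type ADE are the DZ hierarchies of the simple singularities \cite{GM,FJR}, and one may ask for which other Frobenius manifolds the formula holds. We answer this without any assumption on the spectrum, on the monodromy, or on the existence of a Lax operator.

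\begin{theorem}\label{main}
For a semisimple Frobenius manifold the following are equivalent.
\begin{itemize}
\item[\rm(i)] The two-point function has finite rank.
\item[\rm(ii)] There are a semisimple Lie algebra $\g$ and holomorphic functions $M_\gamma:\Sigma\to\g\otimes\A$, linear in $\gamma\in\ft$, such that for all $N\ge2$
\begin{equation}\label{formula}
F_{\gamma_1,\dots,\gamma_N}(\la_1,\dots,\la_N)=\W_N\bigl(M_{\gamma_1}(\la_1),\dots,M_{\gamma_N}(\la_N)\bigr).
\end{equation}
\item[\rm(iii)] The set $\triangle$, with the form $(\cdot|\cdot)$, is a finite simply-laced root system, and $|\mu_a|\le\frac12$ for all $a$.
\end{itemize}
In this case $\g$ can be taken to have root system $\triangle$, and $M_\gamma$ is given by \eqref{M}.
\end{theorem}

For $N=2$, a formula of the form \eqref{formula} implies (i), whichever finite-dimensional Lie algebra and invariant form it uses. So (ii)$\Rightarrow$(i) is immediate, and no other choice of algebra helps when (iii) fails.

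The next theorem shows that the $M_\gamma$ are resolvents. It also extends the topological ODE of \cite{BDY2} and \cite[Theorem 1.3.2]{BDY}. Put $\nabla_\gamma(z)=\epsilon\,\p_{s'_\gamma(z)}$.

\begin{theorem}\label{lax}
Assume {\rm(iii)}. The $M_\gamma(\la)$ commute with each other for fixed $\la$, and
\begin{equation}\label{flow}
\nabla_\gamma(z)M_{\gamma'}(\la)=\Bigl[\frac{M_\gamma(z)}{z-\la}+Y_\gamma(z),\,M_{\gamma'}(\la)\Bigr]
\end{equation}
for some $\g\otimes\A$-valued $Y_\gamma(z)$. If $|\mu_a|<\frac12$ for all $a$, there are $Q,q\in\g\otimes\A$ such that
\[
[\epsilon\p_x-\la Q-q,\,M_\gamma]=0.
\]
In this case, for the topological solution at $t=0$, all $M_\gamma$ satisfy one equation
\begin{equation}\label{ode}
\epsilon M'=[M,\la Q+\tilde q],\qquad \tilde q\in\g[[\epsilon]].
\end{equation}
\end{theorem}

\subsection{Applications}

For the orbit space of a finite Coxeter group, the $\alpha_i$ can be chosen with Gram matrix $\bigl(-2\cos(\pi/m_{ij})\bigr)$, where $(m_{ij})$ is the Coxeter matrix \cite{Du2}. Thus Theorem~\ref{main} recovers the formula of \cite{BDY} in types ADE, and it also gives the following.

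\begin{corollary}
The two-point function has infinite rank for the DZ hierarchies of types $B_n$ $(n\ge2)$, $F_4$, $H_3$, $H_4$ and $I_2(m)$ $(m\ge4)$. It has infinite rank for every semisimple Frobenius manifold with $|d|>1$, for example for the quantum cohomology of $\mathbb P^k$, $k\ge2$.
\end{corollary}

Let $\beta_1,\dots,\beta_n$ be roots of an irreducible simply-laced system of rank $n$ whose reflections generate the Weyl group. The product of these reflections is a \emph{quasi-Coxeter element}. Besides the Coxeter class there are the classes
\[
D_n(a_k),\qquad E_6(a_1),\ E_6(a_2),\qquad E_7(a_1),\dots,E_7(a_4),\qquad E_8(a_1),\dots,E_8(a_8)
\]
in the notation of \cite{Ca}. Each choice of $\beta_1,\dots,\beta_n$ gives Frobenius manifolds that satisfy (iii) with $|\mu_a|<\frac12$. We include a construction in the Appendix; for examples obtained from classical $W$-algebras see \cite{Pa,Di}.

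\begin{corollary}
Formula \eqref{formula} and the topological ODE \eqref{ode} hold for the Frobenius manifolds of all quasi-Coxeter classes of type ADE.
\end{corollary}

\begin{remark}\rm
The DS hierarchies of types BCFG have unequal central invariants \cite{DLZ}, so they are not DZ hierarchies. They are treated in \cite{BDY} and lie outside Theorem~\ref{main}. If some $\mu_a$ lies in $\frac12+\Z$, the $N$-point functions omit certain flows, such as the logarithmic flows of the extended Toda hierarchy. We make no claim about those flows.
\end{remark}

The proofs use several earlier ideas. The phase factors and their relation to the $R$-matrix come from Givental \cite{G2}. The cancellation of poles in Lemma~\ref{key} is the mechanism by which Givental and Milanov \cite{GM} proved the Hirota equations for simple singularities. The currents of Section~\ref{res} are those of the Frenkel--Kac construction \cite{FK}, twisted by periods as in \cite{BM}. The passage from their poles to cyclic sums goes back to Frenkel and Zhu \cite{FZ}.

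\paragraph{Organization of the paper.}
In Section~\ref{tau} we show that identities in $\A$ can be tested on soliton solutions. In Section~\ref{nec} we derive (iii) from (i) by examining the two-soliton phase shift. In Section~\ref{res} we construct the resolvents and prove (ii) and Theorem~\ref{lax}.

\section{Tau-structure and solitons}\label{tau}

\subsection{Universal form of the correlators}

Let $R(\psi)=1+R_1\psi+\cdots$ be the $R$-matrix, determined by $[R_{m+1},U]=(m+\mu)R_m$. It satisfies $R^{-1}(\psi)=R(-\psi)^T$. Put
\[
\sum_{k,l\ge0}V_{kl}\,x^ky^l=\frac{1-R(-x)^TR(-y)}{x+y}.
\]
We use the Givental--Teleman formula \cite{G1,Te}, with the conventions of \cite{PPZ}:
\begin{equation}\label{GT}
e^{\F(t)}=\mathrm{const}\cdot\Bigl(e^{\frac{\epsilon^2}2V(\p,\p)}e^{\F^0}\Bigr)(R^{-1}t).
\end{equation}
Here $\F^0$ is a sum of $n$ Witten--Kontsevich free energies. In the $i$-th summand the $k$-th time is the coefficient of $e_i\psi^k$. Its times and $\epsilon$ are rescaled by $\varkappa_i$, and the times with $k\ge2$ are shifted by constants.

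For a KdV tau-function with $\epsilon=1$ and $N\ge2$, the derivative $\p_{k_1}\cdots\p_{k_N}\log\tau$ is a universal polynomial in $v^{(s)}=\p_0^{s+2}\log\tau$. It is homogeneous of weight $\sum(2k_j+1)$, where $v^{(s)}$ has weight $s+2$. Taking $n$ copies, we get multilinear forms $\Omega^0(\xi_1,\dots,\xi_N)$ with values in $\mathcal B=\C[[v_i^{(s)}]]$.

Define $\Omega(\xi_1,\dots,\xi_N)\in\mathcal B$ as the Feynman sum over connected graphs with $N$ labelled legs in which every vertex has valence at least two, legs included. The vertices carry $\Omega^0$, the edges carry $V$, and the legs carry $R^{-1}\xi_j$. Each half-edge adds at least one to the weight, so the sum is finite in each weight.

\begin{lemma}\label{univ}
There is an isomorphism $\mathcal B\to\A$ that sends $\Omega(\xi_1,\dots,\xi_N)$ to $\cor{\xi_1,\dots,\xi_N}$.
\end{lemma}

\begin{proof}
By \eqref{GT}, a correlator is a sum over all connected graphs with derivatives of $\F^0$ at the vertices. Sum first over the hanging trees that carry no legs. This moves the argument of $\F^0$ to the solution $t'$ of $t'=R^{-1}t+\epsilon^2V(d\F^0(t'))$, and leaves the graphs without univalent vertices. So the correlator is the image of $\Omega$ under
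\[
v_i^{(s)}\mapsto\bigl((\epsilon\p_{e_i})^{s+2}\F^0\bigr)(t')=\epsilon^s\bigl(\bar v_i^{(s)}(t)+O(\epsilon^2)\bigr).
\]
We have $\bar v_i^{(0)}(0)=0$. By the dimension constraint in genus zero, the linear part of $\bar v_i^{(s)}$ is a nonzero multiple of the coordinate $t^i_s$ plus a combination of $t^j_k$ with $k<s$. Looking at the lowest power of $\epsilon$, we see that the substitution is injective. Finally, $r_i^{(s)}$ is the image of $\varkappa_i^{-s-1}v_i^{(s)}$ plus terms of higher weight. Hence the image of $\mathcal B$ is $\A$.
\end{proof}

\subsection{Phase factors}

Put $p_k(z)=2(2z)^{k+1/2}/(2k+1)!!$ for $k\ge-1$. Then $p_k'=p_{k-1}$ and $zp_{k-1}=(k+\frac12)p_k$. Let $I^{(-k)}_{\alpha_i}$ denote the iterated integrals from $u_i$. The recursion for $R$ gives, on $D_i$,
\begin{gather}
I_{\alpha_i}^{(-k-1)}(z)=\sum_{m\ge0}(-1)^mR_me_i\,p_{k+m}(z-u_i),\qquad k\ge-1,\label{loc}\\
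(z-U)I_{\alpha_i}^{(k+1)}=-\bigl(\mu+k+\tfrac12\bigr)I_{\alpha_i}^{(k)},\qquad k\in\Z.\label{perk}
\end{gather}
For $k\ge0$, equation \eqref{perk} holds for every period. By \eqref{P}, the form
\[
\Xi_{\alpha\beta}=\omega_{\alpha\beta}(z,z')\,dz+\omega_{\beta\alpha}(z',z)\,dz'
\]
is closed. Its residue on the diagonal is $(\alpha|\beta)$, and
\begin{equation}\label{transl}
\omega_{\alpha\beta}(z,z')+\omega_{\beta\alpha}(z',z)=-(I_\alpha(z),I_\beta(z')).
\end{equation}
For $(z,z')\in D_i\times D_j$, with local coordinates $w,w'$, put
\begin{equation}\label{Aij}
A^{ij}(z,z')=\Bigl(\frac{w-w'}{w+w'}\Bigr)^{2\delta_{ij}}e^{\mathcal V^{ij}},\qquad
\mathcal V^{ij}=\sum_{k,l}V_{kl}^{ij}\,p_k(z-u_i)\,p_l(z'-u_j).
\end{equation}

\begin{lemma}\label{phase}
The series $\mathcal V^{ij}$ converges near $w=w'=0$, and $d\log A^{ij}=\Xi_{\alpha_i\alpha_j}$.
\end{lemma}

\begin{proof}
The $dz$-coefficient of $\Xi_{\alpha_i\alpha_j}-2\delta_{ij}\,d\log\frac{w-w'}{w+w'}$ is $w'/w$ times a holomorphic function of $(z,z')$. Indeed, for $i=j$ the poles on the diagonal cancel. The same holds for the $dz'$-coefficient with $w,w'$ exchanged. So this closed form has a primitive in $ww'\C\{w^2,w'^2\}$. By \eqref{transl}, the operator $\p_z+\p_{z'}$ sends the primitive to
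\[
\frac{2\delta_{ij}}{ww'}-(I_{\alpha_i}(z),I_{\alpha_j}(z')).
\]
By \eqref{loc} and the definition of $V$, it sends $\mathcal V^{ij}$ to the same series. The operator is injective on $ww'\C[[w^2,w'^2]]$, because a function of $w^2-w'^2$ that vanishes at $w=0$ is zero.
\end{proof}

For $z\in D_i$ and $\xi=\sum\xi_k\psi^k$ define the \emph{wave vector}
\[
\pi_z(\xi)=\sum_{k\ge0}\bigl(\xi_k,I_{\alpha_i}^{(-k-1)}(z)\bigr).
\]

\begin{lemma}\label{wave}
As series in $\sqrt{z-u_i}$,
\[
\pi_z(s'_\gamma(\la))=\omega_{\gamma\alpha_i}(\la,z),\qquad
\pi_z(s_\gamma(\la))=\int_{u_i}^z\omega_{\alpha_i\gamma}(y,\la)\,dy .
\]
\end{lemma}

\begin{proof}
Put $C_k=(-1)^k\bigl(I_\gamma^{(k)}(\la),(z-U)I_{\alpha_i}^{(-k)}(z)\bigr)$. Using \eqref{perk} twice and $\mu^T=-\mu$, we find
\[
C_k-C_{k+1}=(-1)^{k+1}(\la-z)\bigl(I_\gamma^{(k+1)}(\la),I_{\alpha_i}^{(-k-1)}(z)\bigr).
\]
Summing over $k\ge0$ gives the first formula. Next, $\p_z\pi_z(s_\gamma)=-(I_\gamma(\la),I_{\alpha_i}(z))-\pi_z(s'_\gamma)$. The second formula now follows from \eqref{transl}.
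\end{proof}

\subsection{Soliton solutions}

Choose indices $i_1,\dots,i_m$ and points $z_k\in D_{i_k}$ with $\sqrt{z_k-u_{i_k}}=\varrho y_k$. Here the $y_k$ are generic numbers and $\varrho$ is a parameter. With formal amplitudes $a_k$ put
\begin{equation}\label{sol}
\tau(\xi)=\sum_{S\subset\{1,\dots,m\}}\ \prod_{k\in S}a_ke^{\pi_{z_k}(\xi)}\prod_{\substack{k,l\in S\\k<l}}A^{i_ki_l}(z_k,z_l).
\end{equation}

\begin{lemma}\label{test}
There is a continuous homomorphism $\A\to\C[[a_1,\dots,a_m,\varrho]]$ that sends each correlator $\cor{\xi_1,\dots,\xi_N}$ to $\p_{\xi_1}\cdots\p_{\xi_N}\log\tau(0)$. If an element of $\A$ is sent to zero modulo $(a_1^2,\dots,a_m^2)$ by all these homomorphisms, then it is zero.
\end{lemma}

\begin{proof}
Let $\tau^0$ be given by \eqref{sol} with $R=1$, amplitudes $a_k^0$ and wave vectors $\pi^0_k$. It is a product of $n$ Hirota multi-soliton tau-functions of KdV. Send $v_i^{(s)}$ to $\p_{e_i}^{s+2}\log\tau^0(0)$, which is homogeneous of degree $s+2$ in $\varrho$.

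Let $L$ be the linear part of $\log\tau^0$. By Wick's theorem, the image of $\Omega(\xi_1,\dots,\xi_N)$ is the derivative at zero of
\[
\log\Bigl(e^{\frac12V(\p,\p)}\bigl(e^{-L}\tau^0\bigr)\Bigr)(R^{-1}\xi).
\]
The operator $e^{\frac12V(\p,\p)}$ multiplies $e^{\pi-L}$ by $e^{\frac12V(\pi-L,\pi-L)}$. Also $\pi_k^0(R^{-1}\xi)=\pi_{z_k}(\xi)$ by \eqref{loc}. Up to an affine function we thus obtain $\log\tau$, with
\[
a_k=a_k^0\exp\bigl(\tfrac12V(\pi^0_k,\pi^0_k)-V(\pi^0_k,L)\bigr).
\]
This change of amplitudes is invertible and preserves the ideal generated by their squares.

For the last claim, take the component of lowest weight of a nonzero element of $\mathcal B$. Let $m$ be the lowest degree of a monomial in this component. We have
\[
v_i^{(s)}\mapsto\sum_{k:\,i_k=i}a_k^0\,(2\sqrt2\,\varrho y_k)^{s+2}+\text{terms of higher order in }a^0 .
\]
At the lowest order in $\varrho$, the coefficient of $a_1^0\cdots a_m^0$ is therefore the polarization of the part of degree $m$. It is nonzero for suitable $i_k$ and generic $y_k$.
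\end{proof}

\section{From finite rank to root systems}\label{nec}

\subsection{The two-soliton phase shift}

Assume condition (i) of Theorem~\ref{main}, and put $K^{ij}(z,z')=(z-z')^2A^{ij}(z,z')$.

\begin{lemma}\label{fin}
Each kernel $K^{ij}$ has finite rank.
\end{lemma}

\begin{proof}
By Lemmas~\ref{wave} and~\ref{test}, the two-point function of \eqref{sol} is
\[
P_{\gamma\gamma'}(\la,\la')+\sum_{k,l}C_{kl}\,\omega_{\gamma\alpha_{i_k}}(\la,z_k)\,\omega_{\gamma'\alpha_{i_l}}(\la',z_l),\qquad
C_{kl}=a_k\p_{a_k}a_l\p_{a_l}\log\tau(0).
\]
At each order in the amplitudes this converges for small $\varrho$. So the vanishing of \eqref{rank} becomes an identity of meromorphic functions of the $\la_p,\la'_q$.

Take $m$ solitons $z_p\in D_i$ and $m$ solitons $z'_q\in D_j$, with amplitudes $a_p$ and $a'_q$. Put $\gamma_p=\alpha_i$ and $\gamma'_q=\alpha_j$, and take the residues of \eqref{rank} at $\la_p=z_p$ and $\la'_q=z'_q$. We get $\det\bigl((z_p-z'_q)^2C_{pq}\bigr)=0$. The lowest term of $C_{pq}$ is $a_pa'_q\bigl(A^{ij}(z_p,z'_q)-1\bigr)$. Hence $(z-z')^2(A^{ij}-1)$ has rank less than $m$, and $K^{ij}$ has rank less than $m+3$.
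\end{proof}

Thus $K^{ij}=\sum_pf_p(z)g_p(z')$, where the $f_p$ and $g_p$ are linear combinations of restrictions of $K^{ij}$ to finitely many values of the other variable. By Lemma~\ref{phase} these restrictions solve first order linear ODEs with finitely many singular points in $\C$. So $f_p$ and $g_p$ continue analytically along all paths avoiding a finite set.

Continue in $z$ and in $z'$ independently. For any $\alpha\in W\alpha_i$ and $\beta\in W\alpha_j$ we obtain a nonzero holomorphic germ $K$ at a generic point $(z,z')$, which may be taken on the diagonal. It satisfies
\begin{equation}\label{Keq}
(z-z')\,\p_zK=\bigl(2+(I_\alpha(z),J_\beta(z'))\bigr)K,\qquad
(z'-z)\,\p_{z'}K=\bigl(2+(J_\alpha(z),I_\beta(z'))\bigr)K .
\end{equation}

\subsection{Proof of Theorem \ref{main}: (i) implies (iii)}

\emph{Integrality.} By \eqref{Keq}, the order of vanishing of $K$ along the diagonal is $2+(\alpha|\beta)$. So this number is a nonnegative integer. Since $-\beta\in W\beta$, we get
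\[
(\alpha|\beta)\in\{0,\pm1,\pm2\}\qquad\text{for all }\alpha,\beta\in\triangle .
\]

\emph{Finiteness.} It follows that $\triangle$ is finite modulo the radical of $(\cdot|\cdot)$ on $\ft$. Suppose that $\alpha\in W\alpha_i$ and $\alpha+\delta\in\triangle$, with $\delta\ne0$ in the radical. Applying the two reflections repeatedly, we get $\alpha+2k\delta\in W\alpha_i$ for all $k\in\Z$.

Fix a generic $z$, and choose $j$ with $(J_\delta(z),e_j)\ne0$. Then $(J_\delta(z),I_{\alpha_j}(z'))$ is not identically zero. By \eqref{Keq}, the branches of $K^{ij}(z,\cdot)$ corresponding to $\alpha+2k\delta$ are nonzero multiples of $K_0(z')E(z')^k$ with $E$ nonconstant. They are linearly independent, but they all lie in the span of the $g_p$. This is impossible, so $\triangle$ is finite.

Thus $W$ acts on $\ft$ through a finite group. The average of each $\alpha_i$ is zero, so $\ft$ has no nonzero invariant vector. The radical consists of invariant vectors, so it vanishes. Therefore $\h=\ft\oplus\ft^\perp$, the group $W$ is finite, and $\triangle$ is a root system. On each irreducible component, $(\cdot|\cdot)$ is proportional to a positive definite invariant form. All roots have square length $2$, so $\triangle$ is simply-laced.

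\emph{Spectrum.} As $W$ is finite, the $\mu_a$ are rational and the periods are Puiseux series at infinity. Suppose that $I_\alpha=\la^\rho(v+o(1))$ for some $\alpha\in\triangle$, with $\rho>0$ and $v\ne0$. Then $(\mu+\frac12)v=-\rho v$. Choose $j$ with $(v,e_j)\neq0$ and put $g(z')=(v,J_{\alpha_j}(z'))$. This function is nonconstant, since $g'=-\rho\,(v,I_{\alpha_j})$. By \eqref{Keq},
\[
\log K(z,z')=\rho^{-1}z^\rho\bigl(g(z')+o(1)\bigr),\qquad z\to+\infty .
\]
As $z'$ varies, $\mathrm{Re}\,g(z')$ takes infinitely many values. We get infinitely many functions of $z$ with different rates of growth, all in the span of the $f_p$. This is impossible. So $I_\alpha$ is bounded at infinity for every $\alpha\in\triangle$.

Let $\mu_a$ be the largest eigenvalue of $\mu$. There is a nonzero period $I_\gamma=O(\la^{-\mu_a-1/2})$. If $\mu_a>\frac12$, then $(\gamma|\alpha)=\lim_{\la\to\infty}(I_\gamma,J_\alpha)=0$ for all $\alpha\in\triangle$. Then $I_\gamma$ is entire and tends to zero, a contradiction. Since the spectrum is symmetric, (iii) follows. \qed

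\section{$\g$-valued resolvents}\label{res}

From now on we assume (iii). Then $W$ is finite, and all periods are Puiseux series bounded at infinity. The periods in $\ft^\perp$ are entire, hence constant, so $s'_\gamma=0$ for them. Nothing is lost by restricting to $\ft$.

\subsection{Currents}

Let $\Gamma$ be the root lattice. It is generated by the $\alpha_i$.

\begin{lemma}\label{Aab}
There are meromorphic functions $A_{\alpha\beta}$ on $\Sigma\times\Sigma$, $\alpha,\beta\in\Gamma$, that are multiplicative in $\alpha$ and in $\beta$ and satisfy
\[
d\log A_{\alpha\beta}=\Xi_{\alpha\beta},\qquad A_{\alpha\beta}(\la,z)=A_{\beta\alpha}(z,\la),\qquad A_{\alpha_i\alpha_j}=A^{ij}\ \text{ on }D_i\times D_j .
\]
The function $A_{\alpha\beta}(\la,z)$ depends on $(\beta,z)$ only through the germ of $I_\beta$ at the projection of $z$.
\end{lemma}

\begin{proof}
The residues of $\Xi_{\alpha\beta}$ are integers and $\Sigma\times\Sigma$ is simply connected. So $\Xi_{\alpha\beta}$ is the logarithmic differential of a meromorphic function, unique up to a constant factor.

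For $\alpha=\alpha_i$, this function has a nonzero limit as $\la\to u_i$ in $D_i$. The limit is independent of $z$, because $J_{\alpha_i}\to0$. Normalize it to be $1$. By uniqueness, $A_{\alpha_i\beta}$ is multiplicative in $\beta$ and depends only on the germ of $I_\beta$.

By Lemma~\ref{phase}, $A_{\alpha_i\alpha_j}$ is the continuation of $A^{ij}$. Hence it equals $A_{\alpha_j\alpha_i}$ with the variables exchanged. This symmetry shows that the multiplicative extension in the first index respects all linear relations among the $\alpha_i$.
\end{proof}

Fix $\la_0\in\Sigma$ and define
\[
\sigma_{\alpha\beta}(\la)=\lim_{z\to\la}\frac{A_{\alpha\beta}(\la,z)}{(\la-z)^{(\alpha|\beta)}},\qquad
c_\beta(\la)=\exp\Bigl(-\frac12\int_{\la_0}^\la(I_\beta,I_\beta)\Bigr),\qquad
\sigma(\alpha,\beta)=\sigma_{\alpha\beta}(\la_0).
\]
By \eqref{transl},
\begin{equation}\label{sigma}
\p_\la\log\sigma_{\alpha\beta}=-(I_\alpha,I_\beta),\qquad
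\sigma_{\alpha\beta}\,c_\alpha c_\beta=\sigma(\alpha,\beta)\,c_{\alpha+\beta}.
\end{equation}
The function $\sigma(\alpha,\beta)$ is bimultiplicative, and $\sigma(\alpha,\beta)=(-1)^{(\alpha|\beta)}\sigma(\beta,\alpha)$. So it defines the Lie algebra $\g=\ft\oplus\bigoplus_{\alpha\in\triangle}\C E_\alpha$ with root system $\triangle$ \cite{FK}. The nonzero brackets are
\[
[\gamma,E_\alpha]=(\gamma|\alpha)E_\alpha,\qquad [E_\alpha,E_{-\alpha}]=\sigma(\alpha,-\alpha)\,\alpha,\qquad
[E_\alpha,E_\beta]=\sigma(\alpha,\beta)E_{\alpha+\beta}\ \text{ if }(\alpha|\beta)=-1 .
\]
The form extends to $\g$ by $(E_\alpha|E_{-\alpha})=\sigma(\alpha,-\alpha)$, and then $(x|y)=B(x,y)$.

Let $f$ be a function on $H[[\psi]]$ with $f(0)=0$. Take $\beta_j\in\triangle$, $\gamma_p\in\ft$, and points $\la_j,\zeta_p\in\Sigma$ with distinct projections. Define $\langle\prod_jE_{\beta_j}(\la_j)\prod_p\gamma_p(\zeta_p)\rangle_f$ as the coefficient of $\prod\theta_p$, where $\theta_p^2=0$, in
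\begin{multline}\label{gen}
\prod_jc_{\beta_j}(\la_j)\prod_{j<k}A_{\beta_j\beta_k}(\la_j,\la_k)\\
\times\exp\Bigl(\sum_{p<q}\theta_p\theta_qP_{\gamma_p\gamma_q}(\zeta_p,\zeta_q)+\sum_{p,j}\theta_p\,\omega_{\gamma_p\beta_j}(\zeta_p,\la_j)+f(\xi)\Bigr),
\end{multline}
with $\xi=\sum_js_{\beta_j}(\la_j)+\sum_p\theta_ps'_{\gamma_p}(\zeta_p)$. Extend this multilinearly to insertions $x(\la)$ with $x\in\g$. The corresponding cumulants are denoted by $\langle\cdots\rangle_f^c$.

Inside these correlators we have
\begin{equation}\label{ope}
x(\la)\,y(z)=\frac{(x|y)}{(\la-z)^2}+\frac{[x,y](z)}{\la-z}+O(1),\qquad\la\to z .
\end{equation}
This follows from \eqref{gen} and \eqref{sigma}. For the pair $E_\alpha,E_{-\alpha}$ one also uses that the function $(\la-z)^2c_\alpha(\la)c_\alpha(z)A_{\alpha,-\alpha}(\la,z)$ is symmetric and constant on the diagonal, so it has no term of first order in $\la-z$. In cumulants with at least three insertions only the simple pole of \eqref{ope} survives.

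\subsection{Fundamental lemma}

For a nonempty collection $Z$ of insertions, define $\ell_Z(\la)\in\g$ by
\[
(\ell_Z(\la)|x)=\langle x(\la)Z\rangle_0^c .
\]

\begin{lemma}\label{key}
For any $Z$ and $\tilde Z$, the pairing $(\ell_Z(\la)|\ell_{\tilde Z}(\la))$ is a rational function of $\la\in\C$. It has poles only at the insertion points, and it is $O(\la^{-3})$ at infinity.
\end{lemma}

\begin{proof}
Let $f=0$. A further insertion $E_\beta(\la)$ multiplies \eqref{gen} by $c_\beta(\la)\chi(\beta)$, and a further insertion $\beta(\la)$ multiplies it by $\p_\la\log\chi(\beta)$. Here
\[
\chi(\beta)=\prod_jA_{\beta\beta_j}(\la,\la_j)\,\exp\sum_p\theta_p\,\omega_{\gamma_p\beta}(\zeta_p,\la)
\]
is a character of $\Gamma$. The cumulant $\langle x(\la)Z\rangle^c_0$ is a linear combination of covariances of $x(\la)$ with products of insertions from $Z$, with coefficients independent of $x$ and $\la$. So it suffices to study, for two such characters,
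\begin{equation}\label{pair}
\bigl(\p_\la\log\chi\,\big|\,\p_\la\log\tilde\chi\bigr)+\sum_{\beta\in\triangle}\sigma_{\beta\beta}(\la)\,\bigl(\chi(\beta)-1\bigr)\bigl(\tilde\chi(-\beta)-1\bigr).
\end{equation}
We have used $c_\beta^2/\sigma(\beta,-\beta)=\sigma_{\beta\beta}$. By Lemma~\ref{Aab}, monodromy preserves the first term and permutes the terms of the sum. So \eqref{pair} is single-valued. It remains to examine the points $u_i$ and $\infty$.

\emph{The point $u_i$.} On $D_i$ the functions $\chi(\beta)$ and $\tilde\chi(\beta)$ are holomorphic in $w$. We have $\chi(\alpha_i)=1+bw+O(w^2)$ and $\tilde\chi(\alpha_i)=1+\tilde bw+O(w^2)$ for some $b,\tilde b$. For $\gamma\perp\alpha_i$ the function $\p_\la\log\chi(\gamma)$ is holomorphic in $\la$. Hence the first term of \eqref{pair} equals
\[
\frac{b\tilde b}{8w^2}+O(w^{-1}).
\]
By \eqref{Aij}, $\sigma_{\alpha_i\alpha_i}=\frac1{16}w^{-4}(1+O(w^2))$. So each of the two terms with $\beta=\pm\alpha_i$ equals
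\[
-\frac{b\tilde b}{16w^2}+O(w^{-1}).
\]
For the other roots, \eqref{sigma} gives $\sigma_{\beta\beta}=O(w^{-(\beta|\alpha_i)^2})=O(w^{-1})$. Thus \eqref{pair} is $O(w^{-1})$. Being single-valued in $\la$, it is holomorphic at $u_i$.

\emph{The point $\infty$.} For $\beta\in\triangle$ write $I_\beta=v+O(\la^{-\delta})$ with $\delta>0$. By \eqref{per}, the constant $v$ is itself a period, say $I_\kappa$. It is invariant under monodromy, so $(v,J_\gamma(z))=(\kappa|\gamma)=0$ for all $\gamma\in\ft$. Therefore $\omega_{\beta\gamma}(\la,z)$ and its $z$-derivative are $O(\la^{-1-\delta})$. It follows that $\p_\la\log\chi=O(\la^{-1-\delta})$ and that $\chi(\beta)$ is bounded. The first term of \eqref{pair} is thus $o(\la^{-2})$.

Since $\la(I_\beta,I_\beta)=2+(UI_\beta,I_\beta)$, equation \eqref{sigma} gives
\[
\sigma_{\beta\beta}=O\bigl(\la^{-2-(Uv,v)}\bigr).
\]
If $v=0$, then $J_\beta=o(\la)$. The formula $A_{\beta\alpha_j}(\la,z)=\exp\int_{u_j}^z\omega_{\alpha_j\beta}(y,\la)\,dy$ then shows that $\chi(\beta)\to1$.

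If $v\ne0$, let $\bar\beta$ be the average of $\beta$ under the monodromy at infinity. It is a nonzero vector in the real span of $\triangle$, and $I_{\bar\beta-\kappa}=O(\la^{-1})$. So $\bar\beta-\kappa$ is isotropic, and
\[
(Uv,v)=-(\kappa|\kappa)=(\bar\beta|\bar\beta)>0 .
\]
In both cases the term of $\beta$ in \eqref{pair} is $o(\la^{-2})$. The lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{main}: (iii) implies (ii)}

We recall the recursion behind the proof in \cite{BDY}. If $y$ is attached to the point $z$, then
\begin{equation}\label{rec}
\W_{N+1}(x_1,\dots,x_N,y)=\sum_{j=1}^N\W_N\Bigl(x_1,\dots,\frac{[y,x_j]}{z-\la_j},\dots,x_N\Bigr),\qquad N\ge2 .
\end{equation}
Indeed, on the right side $y$ is inserted between cyclically consecutive $x_p,x_q$ with the coefficient
\[
\frac1{z-\la_q}-\frac1{z-\la_p}=\frac{\la_p-\la_q}{(\la_p-z)(z-\la_q)} .
\]

Define $\Psi_f(\la)\in\mathrm{End}\,\g$ by
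\[
(\Psi_f(\la)x|y)=(\la-\la_0)^2\,\langle x(\la)\,y(\la_0)\rangle_f^c .
\]
Call $f$ \emph{admissible} if the $\Psi_f(\la)$ are automorphisms of $\g$ and
\begin{equation}\label{adm}
\langle x_1(\la_1)\cdots x_N(\la_N)\rangle_f^c=\W_N\bigl(\Psi_f(\la_1)x_1,\dots,\Psi_f(\la_N)x_N\bigr),\qquad N\ge2 .
\end{equation}
It is enough to check \eqref{adm} with some family of automorphisms $\Phi(\la)$ in place of $\Psi_f(\la)$, because then $\Psi_f(\la)=\Phi(\la_0)^{-1}\Phi(\la)$.

Adding a linear function $L$ to $f$ preserves admissibility. It rescales $E_\beta(\la)$ by the character $e^{L(s_\beta(\la))}$, which is an automorphism of $\g$. It also shifts each $\gamma(\la)$ by a scalar, which does not affect cumulants of order at least two.

\begin{proposition}\label{vac}
The function $f=0$ is admissible.
\end{proposition}

\begin{proof}
Write $\Psi=\Psi_0$. Its transpose is given by $\Psi(\la)^Ty=(\la-\la_0)^2\ell_{y(\la_0)}(\la)$. By \eqref{ope}, $\Psi(\la_0)=1$ and $\Psi'(\la_0)$ is skew-symmetric. By Lemma~\ref{key}, $(\Psi^Ty|\Psi^Ty')$ is a polynomial in $\la$ of degree at most one. Its value at $\la_0$ is $(y|y')$ and its derivative there is zero. So $\Psi(\la)$ is orthogonal.

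Write $x\{\la\}$ for the insertion of $\Psi(\la)^{-1}x$ at $\la$. Then
\[
\langle x\{\la\}Z\rangle^c_0=(\la-\la_0)^2\bigl(\ell_Z(\la)\,\big|\,\ell_{x(\la_0)}(\la)\bigr).
\]
By Lemma~\ref{key} this is a rational function of $\la$ that vanishes at infinity. Its poles are at the points of $Z$, so it is determined by \eqref{ope}.

For $Z=y\{z\}$ it equals $(x|y)(\la-z)^{-2}+b\,(\la-z)^{-1}$ for some $b$. Setting $\la=\la_0$ and using the definition of $\Psi(z)$ gives $b=0$. This proves \eqref{adm} for $N=2$.

Put $[x,y]_z=\Psi(z)[\Psi(z)^{-1}x,\Psi(z)^{-1}y]$. For $N\ge2$ we get
\begin{equation}\label{ward}
\langle x\{\la\}\,y_1\{z_1\}\cdots y_N\{z_N\}\rangle_0^c=\sum_{j=1}^N\frac{\langle y_1\{z_1\}\cdots[x,y_j]_{z_j}\{z_j\}\cdots y_N\{z_N\}\rangle_0^c}{\la-z_j}.
\end{equation}
For $N=2$ the right side is
\[
\frac1{(z_1-z_2)^2}\Bigl(\frac{C(z_1)}{\la-z_1}-\frac{C(z_2)}{\la-z_2}\Bigr),\qquad C(z)=([x,y_1]_z|y_2).
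\]
Its residue at $z_1=z_2=z$ is $\p_z\bigl(C(z)/(\la-z)\bigr)$. By \eqref{ope} the same residue is $C(z)/(\la-z)^2$. Hence $C$ is constant. So $[\cdot,\cdot]_z=[\cdot,\cdot]_{\la_0}=[\cdot,\cdot]$, which means that $\Psi(z)$ is an automorphism. Now \eqref{ward} coincides with \eqref{rec}, and \eqref{adm} follows by induction on $N$.
\end{proof}

\begin{proposition}\label{soladm}
Let $\tau$ be given by \eqref{sol}, with $a_k^2=0$. Then $f=\log(\tau/\tau(0))$ is admissible.
\end{proposition}

\begin{proof}
Put $X_k=a_kE_{\alpha_{i_k}}/c_{\alpha_{i_k}}(z_k)$. By Lemmas~\ref{wave} and~\ref{Aab}, for any collection $Z$,
\[
\langle Z\rangle_f=\frac{\langle Z\prod_k(1+X_k(z_k))\rangle_0}{\langle\prod_k(1+X_k(z_k))\rangle_0},\qquad\text{hence}\qquad
\langle Z\rangle_f^c=\sum_{S\subset\{1,\dots,m\}}\Bigl\langle Z\prod_{k\in S}X_k(z_k)\Bigr\rangle_0^c .
\]
We add the solitons one at a time, starting from Proposition~\ref{vac}. Suppose that \eqref{adm} holds with a family $\Phi$ before the $k$-th step. By \eqref{rec}, it holds afterwards with the family
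\[
\Bigl(1+\frac{\ad_{\Phi(z_k)X_k}}{z_k-\la}\Bigr)\Phi(\la).
\]
These are automorphisms, because $a_k^2=0$.
\end{proof}

Now take the $\A$-valued function
\begin{equation}\label{funiv}
f(\xi)=\sum_{N\ge2}\frac1{N!}\cor{\underbrace{\xi,\dots,\xi}_{N}}.
\end{equation}
The sum is finite in each weight. Admissibility of $f$ is a system of identities in $\A$. The homomorphisms of Lemma~\ref{test} send $f$ to $\log(\tau/\tau(0))$ minus its linear part. So these identities hold by Proposition~\ref{soladm} and Lemma~\ref{test}.

For $x_j=\gamma_j\in\ft$, the left side of \eqref{adm} is the $N$-point function. Thus \eqref{formula} holds with $M_\gamma(\la)=\Psi_f(\la)\gamma$. Explicitly,
\begin{equation}\label{M}
\begin{aligned}
(M_\gamma(\la)|\gamma')&=(\la-\la_0)^2F_{\gamma,\gamma'}(\la,\la_0),\\
(M_\gamma(\la)|E_\beta)&=(\la-\la_0)^2\,e^{f(s_\beta(\la_0))}\Bigl(\omega_{\gamma\beta}(\la,\la_0)+(\p_{s'_\gamma(\la)}f)(s_\beta(\la_0))\Bigr).
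\end{aligned}
\end{equation}
These functions are holomorphic on $\Sigma$. This completes the proof of Theorem~\ref{main}. \qed

\subsection{Proof of Theorem \ref{lax}}

Let $f$ be given by \eqref{funiv}, and write $\Psi=\Psi_f$. The $M_\gamma(\la)$ commute because $\Psi(\la)$ is an automorphism. We have
\[
\nabla_\gamma(z)f(\xi)=(\p_{s'_\gamma(z)}f)(\xi)-\cor{s'_\gamma(z),\xi}.
\]
Compare this with the effect of inserting $\gamma(z)$ in \eqref{gen}. The two operations differ by scalar shifts of the insertions from $\ft$, and by a factor linear in $\beta$ for each insertion $E_\beta(\la)$. At $\la=\la_0$ this factor is $(Y|\beta)$, where $Y$ is the $\ft$-valued function of $z$ defined by
\[
(Y|\beta)=\omega_{\gamma\beta}(z,\la_0)+\cor{s'_\gamma(z),s_\beta(\la_0)} .
\]
Therefore
\[
\nabla_\gamma(z)\langle\gamma'(\la)\,y(\la_0)\rangle_f^c=\langle\gamma(z)\,\gamma'(\la)\,y(\la_0)\rangle^c_f-\langle\gamma'(\la)\,[Y,y](\la_0)\rangle_f^c .
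\]
By \eqref{adm} and \eqref{rec}, this is \eqref{flow} with $Y_\gamma(z)=Y-M_\gamma(z)/(z-\la_0)$.

Suppose that $|\mu_a|<\frac12$ for all $a$. Choose $\gamma$ with $I_\gamma\in\la^{-\nu}\bigl(\one+\la^{-1}H[[\la^{-1}]]\bigr)$, where $\nu=\frac{1-d}2>0$. Then $\nabla_\gamma(z)=\nu z^{-\nu-1}\epsilon\p_x+O(z^{-\nu-2})$. By \eqref{M}, $z^{\nu-1}M_\gamma(z)$ is a series in $z^{-1}$, and so is $z^\nu Y_\gamma(z)$. The coefficient of $z^{-\nu-1}$ in \eqref{flow} gives
\[
\epsilon\p_xM_{\gamma'}=[\la Q+q,M_{\gamma'}]
\]
with $Q$ and $q$ independent of $\la$ and $\gamma'$.

At $t=0$ the string equation reads
\[
\p_xf(\xi)=(\p_{[\xi/\psi]_+}f)(\xi)+\tfrac12(\xi_0,\xi_0).
\]
Note that $[s_\gamma/\psi]_+=-s'_\gamma$. Let $\mathcal D$ be the sum of the derivatives with respect to all insertion points. For $\xi$ as in \eqref{gen} we get $(\p_x+\mathcal D)f(\xi)=\frac12(\xi_0,\xi_0)$. By \eqref{transl}, $\mathcal D$ multiplies the remaining factors of \eqref{gen} by $-\frac12(\xi_0,\xi_0)$. So $\p_x+\mathcal D$ annihilates all correlators at $t=0$.

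By \eqref{adm} with $N=2$, it then annihilates $\Psi(\la')^{-1}\Psi(\la)$. Setting $\la'=\la_0$ gives
\[
\p_x\Psi(\la)+\Psi'(\la)=\Psi'(\la_0)\Psi(\la).
\]
The operator $\Psi'(\la_0)$ is a derivation of $\g$, so it equals $\ad_{q_0}$ for some $q_0\in\g[[\epsilon]]$. Applying the last identity to $\gamma'\in\ft$ yields \eqref{ode} with $\tilde q=q-\epsilon q_0$. \qed

\appendix
\section{Quasi-Coxeter Frobenius manifolds}

Let $\beta_1,\dots,\beta_n$ be as in Section 1.4. They are linearly independent, so the product of their reflections has no eigenvalue $1$ \cite{Ca}. Write its eigenvalues as $e^{2\pi\sqrt{-1}\,\nu_a}$ with $0<\nu_a<1$. Then $\sum\nu_a=n/2$.

Consider the local system on $\C\setminus\{u_1,\dots,u_n\}$ whose monodromy at $u_i$ is the reflection in $\beta_i$. Its holomorphic sections that are $O(|\la-u_i|^{-1/2})$ at each $u_i$ and tend to zero at infinity define a bundle $\mathcal E$ on $\mathbb P^1$. The degree of $\mathcal E$ is $n/2-\sum\nu_a=0$.

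A global section $\phi$ of $\mathcal E(-\infty)$ gives a holomorphic differential $\phi\,d\la$ on the associated Galois cover. By the Riemann--Hurwitz formula, the reflection representation occurs in the first cohomology of this cover with multiplicity $-2n+n+n=0$. Hence $\phi=0$, and $\mathcal E$ is trivial.

A bounded global section of $\mathcal E$ is zero. So there is a unique basis of sections $\phi^i$ such that $\phi^i=\beta_i/\sqrt{2(\la-u_i)}+O(1)$ at $u_i$ and $\phi^i$ is bounded at the other $u_j$. Comparing singularities, we find
\[
(\phi^i|\phi^j)=\frac{\delta_{ij}}{\la-u_i},\qquad \p_{u_j}\phi^i=\gamma_{ij}(u)\,\phi^j\quad(i\ne j).
\]
Each $\phi^i$ is invariant under simultaneous translation of $\la$ and $u$, and homogeneous of degree $-\frac12$. Hence $I_\beta=\sum_i(\phi^i|\beta)e_i$ satisfies \eqref{per} with $\mu_{ij}=(u_j-u_i)\gamma_{ij}$ and $\mu_{ii}=0$. Differentiating the first relation in $\la$ shows that $\mu$ is skew-symmetric. All periods tend to zero at infinity, so $|\mu_a|<\frac12$.

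The compatibility conditions of the second relation are the Darboux--Egorov equations. By \cite[Lecture 3]{Du1}, an eigenvector $(\eta_i)$ of $\mu$ that satisfies $\p_{u_j}\eta_i=\gamma_{ij}\eta_j$ defines a Frobenius manifold wherever all $\eta_i$ are nonzero. No $\eta_i$ vanishes identically, since otherwise $\mu$ would be block diagonal and the monodromy reducible. The reflection vectors of this Frobenius manifold form the given root system, so (iii) holds.

\end{document}
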